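\documentclass[11pt,reqno]{amsart}
\usepackage{mathptmx}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mul}{{\bf m}}
\newcommand{\tr}{{\bf b}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ac}{\mathcal{A}_c}
\newcommand{\wG}{\widehat{G}}
\newcommand{\wGa}{\widehat{\Gamma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\esc}[1]{\langle{#1}\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Observation}
\numberwithin{equation}{section}

\begin{document}
\title{A Sharp Homomorphism Theorem for Multilinear Multipliers}
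\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the homomorphism theorem for multilinear Fourier multipliers with constant one. It holds on arbitrary locally compact Abelian groups, for all exponents $0<p_j\leq\infty$ in H\"older relation, for strong and weak type, and on Lorentz spaces. The symbol need not be regular: each multiplier has a representative that obeys the inequality along every homomorphism for which the composition is measurable. For continuous symbols and homomorphisms with dense range the two norms are equal. We also show that symbols whose values are only limits of averages behave differently, and we give applications to theorems of de Leeuw type and to the bilinear Hilbert transform on groups with ordered dual.
\end{abstract}

\section{Introduction}

K. de Leeuw \cite{dL} showed that a continuous $L^p$ multiplier on $\R^d$ can be restricted, periodised or moved to the Bohr compactification at no cost in norm. On locally compact Abelian (LCA) groups these facts are cases of the homomorphism theorem: composing a continuous multiplier with a continuous homomorphism of dual groups does not increase its norm (see S. Saeki \cite{Sa}, and R. Edwards and G. Gaudry \cite[Theorem B.2.1]{EG}). N. Lohou\'e \cite{Lo} proved the converse for homomorphisms with dense range. The usual proof first smooths the symbol by convolution, which is harmless because the multiplier norm is convex. For weak type $(1,1)$, where convexity is not available, smoothing introduces a constant \cite{ABB,ABG,Ra}. K. Wo\'zniakowski \cite{Wo} avoided it for the restriction from $\R^d$ to $\Z^d$.

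The same obstacle is central in the multilinear theory, since operators such as the bilinear Hilbert transform \cite{LT} take values in $L^p$ with $p<1$. On Euclidean spaces one can use dilations instead. This was done by D. Fan and S. Sato \cite{FS}, by O. Blasco and F. Villarroya \cite{BV} on Lorentz spaces (with constants depending on the indices), and recently by \'A. B\'enyi and T. Oh \cite{BO}, who pass from $\R^{d_1+d_2}$ to $\R^{d_1}\times\T^{d_2}$ with constant one. M. Caspers, B. Janssens, A. Krishnaswamy-Usha and L. Miaskiwskyi \cite{CJKM} treat non-Abelian groups, for continuous symbols and $p\geq1$.

The closest earlier result is due to S. Rodr\'iguez-L\'opez \cite[Theorem 2.3]{RL}. For metrisable $\sigma$-compact LCA groups, $1\leq p_1,p_2<\infty$ and a continuous bilinear symbol $\mul$ of strong or weak type, it bounds the norm of $\mul\circ(\pi\otimes\pi)$ by $\mathfrak{c}$ times the norm of $\mul$. For $p<1$ the constant is $\mathfrak{c}=B_{p_1}B_{p_2}/A_p^2\geq2$, where $A_r$ and $B_r$ are the Khintchine constants.

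Our purpose is to replace $\mathfrak{c}$ by $1$, and to remove the restrictions on the groups, the exponents and the symbol (Theorem \ref{thm:main} below). We deduce this from a formula that computes the norm of any bounded symbol from its values on almost every translate of a finite set (Theorem \ref{thm:sampling} below).

The proof does not smooth the symbol. We consider all its translates at once, and regard the operator as taking values in $L^2$ of the translation parameter. By Plancherel's theorem this vector-valued operator is almost local, however rough the symbol is. The transference scheme of A. Calder\'on \cite{Ca}, R. Coifman and G. Weiss \cite{CW}, and L. Grafakos and G. Weiss \cite{GW} then applies with an error that is small in measure, and such an error costs nothing in a Lorentz quasi-norm. To return from a compact group to the original one we build a tower of Rokhlin type. The good representative comes from the invariant lifting of A. and C. Ionescu Tulcea \cite{IT}.

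In \cite[Observation 2.4]{RL} continuity is relaxed to the requirement that the symbol be normalized, that is, the pointwise limit of its averages. For such symbols we lower the strong type constant, and obtain $1$ when the exponents $p_j$ are equal. On the other hand, we show that the constant $1$ is false for normalized symbols of weak type, and that for general averages and $p<1$ there may be no constant at all (Theorem \ref{thm:normalized} below).

Section \ref{sect:notation} contains the notation and the statements. The proofs occupy Sections \ref{sect:sampling}, \ref{sect:main} and \ref{sect:normalized}, and Section \ref{sect:applications} gives some applications.

\section{Basic notation and main results}\label{sect:notation}

The letters $G$ and $\Gamma$ denote LCA groups, written additively, with no countability assumption. We write $\esc{\xi,x}$ for the value of $\xi\in\wG$ at $x\in G$, $\abs{A}$ for the Haar measure of $A$, and $\widehat f(\xi)=\int f(x)\overline{\esc{\xi,x}}\dd x$. Dual groups carry the dual measure. Null sets are understood locally. All our integrals live on $\sigma$-compact sets, so Fubini's theorem is available. We denote by $\Ac(G)$ the space of $f\in\mathcal{C}_c(G)$ with $\widehat f\in L^1(\wG)$, and by $bG$ the Bohr compactification, whose dual is $\wG$ made discrete. We use the F{\o}lner property \cite[2.6.7]{Ru}: given a compact $C\subset G$ and $\delta>0$, there is a compact $A$ with
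\begin{equation}\label{eq:folner}
 \abs{A}>0,\qquad \abs{A+C}\leq(1+\delta)\abs{A}.
\end{equation}

Let $\mu_F(\lambda)$ be the measure of $\{\abs F>\lambda\}$. For $0<r,s<\infty$ the Lorentz quasi-norms are
\[
 \norm{F}_{r,s}=\Big(s\int_0^\infty\lambda^{s-1}\mu_F(\lambda)^{s/r}\dd\lambda\Big)^{1/s},
 \qquad \norm{F}_{r,\infty}=\sup_{\lambda>0}\lambda\,\mu_F(\lambda)^{1/r}.
\]
Thus $L^{r,r}=L^r$. For $r=\infty$ we only allow $L^{\infty,\infty}=L^\infty$. The following properties follow from the monotonicity and right continuity of $\mu_F$, Fatou's lemma and dominated convergence. The functions may live on different measure spaces.
\begin{enumerate}
\item[($L_1$)] If $\mu_F\leq c\,\mu_{F'}$, then $\norm{F}_{r,s}\leq c^{1/r}\norm{F'}_{r,s}$.
\item[($L_2$)] If $\mu_F\leq\liminf_l\mu_{F_l}$ on a dense set, then $\norm{F}_{r,s}\leq\liminf_l\norm{F_l}_{r,s}$.
\item[($L_3$)] If $r<\infty$, $\mu_{F_l}\to\mu_F$ on a dense set and $\mu_{F_l}\leq R\chi_{(0,R)}$ for a fixed $R$, then $\norm{F_l}_{r,s}\to\norm{F}_{r,s}$.
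\end{enumerate}
In particular, all these quasi-norms are continuous under uniform convergence of bounded functions on a set of finite measure.

We fix $n\geq1$ and spaces $X_j=L^{p_j,q_j}$, $X=L^{p,q}$, with indices in $(0,\infty]$ such that
\begin{equation}\label{eq:holder}
 \frac1p=\frac1{p_1}+\dots+\frac1{p_n}.
\end{equation}

\begin{defn}
For a bounded measurable function $\mul$ on $\wG^n$ and $f=(f_1,\dots,f_n)\in\Ac(G)^n$, let
\[
 B_\mul(f)(x)=\int_{\wG^n}\mul(\xi)\prod_{j=1}^n\widehat{f_j}(\xi_j)\esc{\xi_j,x}\dd\xi.
\]
We denote by $\norm{\mul}_G\in[0,\infty]$ the best constant in the inequality
\begin{equation}\label{eq:bound}
 \norm{B_\mul(f)}_X\leq C\prod_{j=1}^n\norm{f_j}_{X_j}.
\end{equation}
\end{defn}

The larger test class $\{f\in L^1:\widehat f\in L^1\}$ of \cite{RL} gives the same constant. To see this, multiply by $\abs{A}^{-1}\chi_A*\chi_{-A}$, with $A$ as in \eqref{eq:folner}, and use ($L_2$). On a compact group it is enough to test trigonometric polynomials. The number $\norm{\mul}_G$ does not change if we translate $\mul$ or, by \eqref{eq:holder}, rescale the Haar measure. By ($L_2$), it is lower semicontinuous under bounded a.e. convergence of sequences of symbols.

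We shall refer to the condition
\begin{equation}\label{eq:lorentz}
 q_j\leq p_j\quad(1\leq j\leq n),\qquad q\geq p,
\end{equation}
which holds for both strong type and weak type. A homomorphism $\pi:\wG\to\wGa$ is not assumed continuous unless we say so. It acts on $\wG^n$ coordinatewise. Its range may be a null set, so we have to specify which values of $\mul$ are admissible there.

\begin{defn}\label{def:trace}
A bounded measurable function $\tr$ on $\wG^n$ is a trace of $\mul\in L^\infty(\wGa^n)$ along $\pi$ if there is a null set $N\subset\wG^n$ such that, for every finite $S\subset\wG^n\setminus N$ and every $\eps>0$, the set
\[
 \big\{\zeta\in\wGa^n:\ \abs{\mul(\zeta+\pi\xi)-\tr(\xi)}<\eps\ \text{ for all }\xi\in S\big\}
\]
is not null.
\end{defn}

\begin{thm}[Sharp homomorphism theorem]\label{thm:main}
Let $G,\Gamma$ be LCA groups, $\pi:\wG\to\wGa$ a homomorphism and $\mul$ a bounded measurable function on $\wGa^n$. Assume that \eqref{eq:lorentz} holds, or that $\Gamma$ is not compact, or that $\pi$ is injective. Then
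\[
 \norm{\tr}_G\leq\norm{\mul}_\Gamma
\]
for every trace $\tr$ of $\mul$ along $\pi$. Moreover:
\begin{enumerate}
\item Suppose that $\mul\circ\pi$ is measurable and that $\mul$ is continuous at $\pi\xi$ for a.e. $\xi$. Then $\norm{\mul\circ\pi}_G\leq\norm{\mul}_\Gamma$. Continuity may be replaced by the Lebesgue point condition
\[
 \lim_l\int\abs{\mul(\pi\xi+\zeta)-\mul(\pi\xi)}\Phi_l(\zeta)\dd\zeta=0\quad\text{for a.e. }\xi,
\]
where $\{\Phi_l\}$ is any fixed sequence of probability densities.
\item There is a function $\mul^\sharp=\mul$ a.e., independent of $G$, $\pi$ and the indices, such that $\norm{\mul^\sharp\circ\pi}_G\leq\norm{\mul}_\Gamma$ whenever $\mul^\sharp\circ\pi$ is measurable.
\item If $\mul$ and $\pi$ are continuous and $\pi$ has dense range, then $\norm{\mul\circ\pi}_G=\norm{\mul}_\Gamma$.
\end{enumerate}
\end{thm}

\begin{rem}
By {\rm(3)}, the constant is optimal. Neither \eqref{eq:holder} nor the assumption on the Lorentz indices can simply be omitted. Indeed, for $\Gamma=\{0\}$, $G=\R$ and $\mul=1$, the conclusion is the boundedness of the pointwise product, which requires \eqref{eq:holder} and $1/q\leq\sum1/q_j$. The measurability in {\rm(2)} is needed to define the operator, and it is automatic for compact $G$.
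\end{rem}

Let $K$ be a compact Abelian group with Haar probability measure, and let $\sigma:\widehat K\to\wGa$ be a homomorphism. For a finite $E\subset\widehat K$ and a function $a$ on $E^n$, let $\norm{a}_{K,E}$ be the best constant in \eqref{eq:bound} for $B_a$ acting on trigonometric polynomials with spectrum in $E$. It is a lower semicontinuous function of $a$. We put
\[
 \mul_\zeta(d)=\mul(\zeta+\sigma d)\quad(d\in\widehat K^n),\qquad
 \norm{\mul}_\sigma=\sup_{E}\ \esssup_{\zeta\in\wGa^n}\ \norm{\mul_\zeta}_{K,E}.
\]

\begin{thm}\label{thm:sampling}
Let $\mul$ be a bounded measurable function on $\wGa^n$.
\begin{enumerate}
\item If \eqref{eq:lorentz} holds, or $\Gamma$ is not compact, or $\sigma$ is injective, then $\norm{\mul}_\sigma\leq\norm{\mul}_\Gamma$.
\item If $\sigma$ has dense range, then $\norm{\mul}_\Gamma\leq\norm{\mul}_\sigma$.
\end{enumerate}
\end{thm}

A symbol $\mul$ is \emph{normalized} with respect to an approximate identity $\{\Phi_l\}$, made of probability densities on $\wGa^n$, if $\Phi_l*\mul\to\mul$ at every point. We say that $\{\Phi_l\}$ is of \emph{tensor type} if $\Phi_l=\nu_l\otimes\dots\otimes\nu_l$, as in \cite{RL}. For $X=L^p$ with $p\geq1$, Minkowski's inequality extends Theorem \ref{thm:main}(1) to all normalized symbols, when $\pi$ is continuous. Our last theorem concerns the non-convex case. Let $\gamma(s)=\int_0^\infty r^{s/2}e^{-r}\dd r$.

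\begin{thm}\label{thm:normalized}
Let $X_j=L^{p_j}$ with $p_j<\infty$, and consider continuous homomorphisms $\pi:\wG\to\wGa$.
\begin{enumerate}
\item If $X=L^p$ and $\mul$ is normalized with respect to an approximate identity of tensor type, then
\[
 \norm{\mul\circ\pi}_G\leq\kappa\norm{\mul}_\Gamma,\qquad \kappa=\gamma(np)^{-1/p}\prod_{j=1}^n\gamma(p_j)^{1/p_j}.
\]
In particular $\kappa=1$ if $p_1=\dots=p_n$.
\item For $n=2$, $p_1=p_2=2$ and $X=L^{1,\infty}$, there are $G,\Gamma,\pi$ and a symbol $\mul$, normalized with respect to an approximate identity of tensor type, with $\norm{\mul\circ\pi}_G>\norm{\mul}_\Gamma$.
\item Let $n=2$, $p<1<p_1,p_2$, and $X=L^p$ or $L^{p,\infty}$. If arbitrary approximate identities are allowed, the ratio $\norm{\mul\circ\pi}_G/\norm{\mul}_\Gamma$ is unbounded over normalized symbols.
\end{enumerate}
\end{thm}

\begin{rem}
For $(p_1,p_2)=(1,2)$ we get $\kappa<1.04$, while $\mathfrak c=4$. By {\rm(2)}, the value $\mathfrak c=1$ given in \cite{RL} for $p\geq1$ cannot be kept for normalized symbols of weak type, if $L^{1,\infty}$ has its usual quasi-norm. We do not know the best constant in {\rm(1)} when $p<1$ and the $p_j$ are not all equal.
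\end{rem}

\section{Proof of Theorem \ref{thm:sampling}}\label{sect:sampling}

Let $\iota:\Gamma\to K$ be the continuous homomorphism given by $\esc{d,\iota x}=\esc{\sigma d,x}$. We need two lemmas. The first adds a parameter to \eqref{eq:bound}. Its non-compact case uses distant translates, a device of L. H\"ormander \cite{Ho}.

\begin{lem}\label{lem:parameter}
Assume that \eqref{eq:lorentz} holds or that $\Gamma$ is not compact. Let $F_j(t,x)=\sum_d\esc{d,t}f_{j,d}(x)$ be finite sums with $d\in\widehat K$ and $f_{j,d}\in\Ac(\Gamma)$. Write $F_j^t=F_j(t,\cdot)$ and $T(t,\cdot)=T^t=B_\mul(F_1^t,\dots,F_n^t)$. Then, on $K\times\Gamma$,
\[
 \norm{T}_X\leq\norm{\mul}_\Gamma\prod_j\norm{F_j}_{X_j}.
\]
\end{lem}

\begin{proof}
We have $\mu_F=\int_K\mu_{F^t}\dd t$. For $r<\infty$, $\norm{F}_{r,s}^r$ is the quasi-norm of $\lambda^r\mu_F(\lambda)$ in $L^{s/r}(s\dd\lambda/\lambda)$, or its supremum if $s=\infty$. So under \eqref{eq:lorentz}, Minkowski's inequality and its reverse form give
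\[
 \norm{T}_X\leq\big\Vert\,\Vert T^t\Vert_X\big\Vert_{L^p(K)},\qquad
 \big\Vert\,\Vert F_j^t\Vert_{X_j}\big\Vert_{L^{p_j}(K)}\leq\norm{F_j}_{X_j}.
\]
These are trivial for infinite exponents. H\"older's inequality finishes this case.

Suppose that $\Gamma$ is not compact. Fix $t_1,\dots,t_N\in K$, $\eps>0$ and a compact set $C$ containing all the supports. Let $f_j=\sum_iF_j^{t_i}(\cdot-y_i)$, with $y_i\in\Gamma$. Then $B_\mul(f)(x+y_i)-T(t_i,x)$ is a finite sum of terms
\[
 h(x+y_i-y_{i_1},\dots,x+y_i-y_{i_n}),\qquad (i_1,\dots,i_n)\neq(i,\dots,i).
\]
Each $h$ is the inverse Fourier transform of an integrable function that does not depend on the points $y_i$, so it vanishes at infinity. Choose the differences of the $y_i$ outside a large compact set. Then the sets $y_i+C$ are disjoint, and the sum is at most $\eps$ in modulus for $x\in C$. Apply \eqref{eq:bound} to $f$, let $\eps\to0$ and enlarge $C$. By ($L_1$), ($L_2$) and \eqref{eq:holder}, the lemma holds with the measure $N^{-1}\sum_i\delta_{t_i}$ on $K$.

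Now choose the $t_i$ independently, according to Haar measure. Almost surely, the distribution functions of $T$ and $F_j$ for these empirical measures converge to $\mu_T$ and $\mu_{F_j}$ at all rational points, and $\Vert F_j^{t_i}\Vert_\infty\leq\norm{F_j}_\infty$. We conclude by ($L_2$) and ($L_3$).
\end{proof}

Let $M\in L^2(\wGa^n)$ have inverse Fourier transform $k\in L^2(\Gamma^n)$. For bounded Borel functions $U_1,\dots,U_n$ on $K$, define $S(U_1,\dots,U_n)\in L^2(K\times\wGa^n)$ as the Fourier--Plancherel transform, in the variable $y$, of
\[
 k(y)\prod_jU_j(t-\iota y_j).
\]

\begin{lem}\label{lem:plancherel}
If $P=(P_1,\dots,P_n)$ are trigonometric polynomials and $t\in K$, then $S(P)(t,\zeta)=B_{M_\zeta}(P)(t)$ for a.e. $\zeta$.
\end{lem}

\begin{proof}
By linearity we may take $P_j=\esc{d_j,\cdot}$. The transform of $k(y)\prod_j\esc{d_j,t}\overline{\esc{\sigma d_j,y_j}}$ is $M(\zeta+\sigma d)\prod_j\esc{d_j,t}$.
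\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sampling}(1)]
If $\Gamma$ is compact and $\sigma$ is injective, then $\iota$ is onto and preserves Haar probability measures. It suffices to apply \eqref{eq:bound} for $\mul(\zeta+\cdot)$ to the functions $P_j\circ\iota$. In the other cases Lemma \ref{lem:parameter} is available. Polynomials with rational complex coefficients are countable and dense among those with a given finite spectrum. So it is enough to fix $P=(P_1,\dots,P_n)$ and show that
\begin{equation}\label{eq:goal}
 \norm{B_{\mul_\zeta}(P)}_X\leq\norm{\mul}_\Gamma\prod_j\norm{P_j}_{X_j}\quad\text{for a.e. }\zeta.
\end{equation}

Given $\eps>0$, let $O$ be a compact symmetric neighbourhood of $0$ in $\Gamma$ such that $\abs{P_j(t-\iota y)-P_j(t)}\leq\eps$ for all $t\in K$, $y\in O$ and $j$. Let $\phi\in\Ac(\Gamma)$ be a probability density supported in $O$. Put $M=\mul\cdot(\widehat\phi\otimes\dots\otimes\widehat\phi)\in L^1\cap L^2$, with inverse transform $k$. For $l\geq1$ choose a compact symmetric set $Q_l\ni0$, and then $A_l$ by \eqref{eq:folner}, so that
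\[
 \norm{k}_{L^2(\Gamma^n\setminus Q_l^n)}\leq2^{-l},\qquad \abs{A_l+Q_l+O}\leq(1+1/l)\abs{A_l}.
\]
For $\zeta\in\wGa^n$ we apply Lemma \ref{lem:parameter} to
\[
 F_j(t,\cdot)=\phi*\big(\chi_{A_l+Q_l}\,\esc{\zeta_j,\cdot}\,P_j(t+\iota\,\cdot)\big),
\]
and call the output $T_{l,\zeta}$. Since $\abs{F_j(t,x)}\leq\chi_{A_l+Q_l+O}(x)\big(\abs{P_j(t+\iota x)}+\eps\big)$, we get
\begin{equation}\label{eq:upper}
 \norm{T_{l,\zeta}}_X\leq\big((1+1/l)\abs{A_l}\big)^{1/p}\norm{\mul}_\Gamma\prod_j\big\Vert\abs{P_j}+\eps\big\Vert_{X_j}.
\end{equation}

By Parseval's formula, $T_{l,\zeta}(t,x)\prod_j\overline{\esc{\zeta_j,x}}$ is the value at $\zeta$ of the Fourier transform of
\[
 y\longmapsto k(y)\prod_j\chi_{A_l+Q_l}(x-y_j)\,P_j(t+\iota x-\iota y_j).
\]
If $x\in A_l$, the characteristic functions equal $1$ for $y\in Q_l^n$. Let
\[
 e_l(t,x,\zeta)=\abs{T_{l,\zeta}(t,x)}-\abs{B_{M_\zeta}(P)(t+\iota x)}.
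\]
Lemma \ref{lem:plancherel} and Plancherel's theorem give
\[
 \int_{\wGa^n}\abs{e_l(t,x,\zeta)}^2\dd\zeta\leq4^{-l}\prod_j\norm{P_j}_\infty^2\qquad(t\in K,\ x\in A_l).
\]
Averaging in $(t,x)$ and summing in $l$, we find that for a.e. $\zeta$
\[
 \frac1{\abs{A_l}}\int_K\int_{A_l}\abs{e_l(t,x,\zeta)}^2\dd x\dd t\longrightarrow0.
\]
For the probability measure $\abs{A_l}^{-1}\dd t\dd x$ on $K\times A_l$, the point $t+\iota x$ is uniformly distributed in $K$. Chebyshev's inequality therefore gives $\liminf_l\abs{A_l}^{-1}\mu_{T_{l,\zeta}}\geq\mu_{B_{M_\zeta}(P)}$. By ($L_1$), ($L_2$) and \eqref{eq:upper},
\[
 \norm{B_{M_\zeta}(P)}_X\leq\norm{\mul}_\Gamma\prod_j\big\Vert\abs{P_j}+\eps\big\Vert_{X_j}\quad\text{for a.e. }\zeta.
\]
Finally, restrict $\zeta$ to a compact set. Take a sequence $\eps\to0$, with $O$ so small that $\widehat\phi\to1$ uniformly on the compact set of frequencies that occur. This proves \eqref{eq:goal}.
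\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sampling}(2)]
Here $\iota$ is injective. We may assume that $\norm{\mul}_\sigma<\infty$. Fix $f\in\Ac(\Gamma)^n$ and take $M=\mul\cdot(\widehat{f_1}\otimes\dots\otimes\widehat{f_n})$. Then $k\in L^2\cap\mathcal C_0(\Gamma^n)$ and $B_\mul(f)(x)=k(x,\dots,x)$. We abbreviate $S(U,\dots,U)$ to $S(U)$, and set
\[
 R_j^\zeta U(t)=\int_\Gamma f_j(y)\overline{\esc{\zeta_j,y}}\,U(t-\iota y)\dd y.
\]

\emph{Step 1. For every bounded Borel function $U$ on $K$ and a.e. $\zeta$,}
\begin{equation}\label{eq:borel}
 \norm{S(U)(\cdot,\zeta)}_X\leq\norm{\mul}_\sigma\prod_j\Vert R_j^\zeta U\Vert_{X_j}.
\end{equation}
If $U$ is a trigonometric polynomial, then $R_j^\zeta U$ has Fourier coefficients $\widehat{f_j}(\zeta_j+\sigma d)\widehat U(d)$. By Lemma \ref{lem:plancherel}, $S(U)(\cdot,\zeta)=B_{\mul_\zeta}(R_1^\zeta U,\dots,R_n^\zeta U)$, and \eqref{eq:borel} follows from the definition of $\norm{\mul}_\sigma$.

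In general, choose non-negative trigonometric polynomials $\rho_l$ of integral one such that $U_l=U*\rho_l\to U$ in $L^2(K)$. We have
\[
 \norm{S(U_l)-S(U)}_2\leq n\norm{U}_\infty^{n-1}\norm{k}_2\norm{U_l-U}_2.
\]
So along a subsequence, $S(U_l)(\cdot,\zeta)\to S(U)(\cdot,\zeta)$ in $L^2(K)$ for a.e. $\zeta$. Also $R_j^\zeta U_l=(R_j^\zeta U)*\rho_l$ tends to $R_j^\zeta U$ in $L^2(K)$ and is bounded by $\Vert R_j^\zeta U\Vert_\infty$. Now use ($L_2$) and ($L_3$).

\emph{Step 2. Choice of the sets.} Let $C\ni0$ be a compact set containing the supports of the $f_j$, and let $O_1$ be a compact symmetric neighbourhood of $0$. Put $C'=C+O_1+O_1$ and $A=C'+O_1$. Let $\eps>0$. By uniform continuity, there are a compact symmetric neighbourhood $O\subset O_1$ of $0$ and a compact neighbourhood $Z$ of $0$ in $\wGa^n$ with the following property. For every probability density $\psi$ supported in $O+O$,
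\begin{gather}
 \abs{f_j}*\psi\leq g_j:=\abs{f_j}+\eps\chi_{C'},\label{eq:input}\\
 \Big|\int_{\Gamma^n}k(y)\prod_j\psi(x-y_j)\overline{\esc{\zeta_j,y_j}}\dd y-B_\mul(f)(x)\Big|\leq\eps\qquad(x\in A,\ \zeta\in Z).\label{eq:output}
\end{gather}
Next take a compact symmetric set $Q\supset A+O_1+O_1$, and put $L=Q+Q+Q$ and $\delta=\norm{k}_{L^2(\Gamma^n\setminus Q^n)}$. We can make $\delta$ as small as we like without changing $A$, $O$ or $Z$.

\emph{Step 3. The tower.} The compact set $\iota(L\setminus\operatorname{int}O)$ does not contain $0$. Hence there is a continuous $v\geq0$ on $K$ such that $V=\{v>0\}$ is non-empty and
\begin{equation}\label{eq:separation}
 t\in V,\quad y\in L,\quad t+\iota y\in V\quad\Longrightarrow\quad y\in O.
\end{equation}
Let $w(t)=\int_Ov(t+\iota y)\dd y$, which is positive on $V$. Suppose that $t$ and $t'=t+\iota z$ lie in $V$, with $z\in O$. Since $z+O\subset L$, \eqref{eq:separation} gives $w(t')\leq w(t)$, and equality follows by symmetry. Define $u=v/w$ on $V$ and $u=0$ elsewhere. We have shown that for each $t\in V$
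\[
 u_t(y)=u(t+\iota y)\chi_L(y)
\]
is a probability density supported in $O$. Consequently, for all $s\in K$,
\begin{equation}\label{eq:mass}
 \int_Au(s-\iota x)\dd x\leq1,\qquad\text{with equality if }s\in V+\iota C'.
\end{equation}
Indeed, if $t=s-\iota x_0\in V$ for some $x_0\in A$, the integral equals $\int_{x_0-A}u_t$, and $O\subset x_0-A$ when $x_0\in C'$. If there is no such $x_0$, the integral vanishes.

In particular $c=\int_Ku$ lies in $(0,\infty)$. Let $\omega$ be the measure $c^{-1}u(t)\dd t\dd x$ on $V\times A$, whose total mass is $\abs A$. By \eqref{eq:mass} and Fubini's theorem, for Borel sets $H\subset K$,
\begin{equation}\label{eq:tower}
 \omega\{(t,x):t+\iota x\in H\}\leq c^{-1}\abs{H},\qquad\text{with equality if }H\subset V+\iota C'.
\end{equation}

\emph{Step 4. Conclusion.} We apply Step 1 to $U(s)=\abs{O}^{-1}\int_Ou(s-\iota y)\dd y$. By \eqref{eq:mass}, $0\leq U\leq\abs{O}^{-1}$; this bound does not depend on $Q$. For $t\in V$ let $\psi_t=\abs{O}^{-1}\chi_O*u_t$, a probability density supported in $O+O$. Then
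\begin{equation}\label{eq:local}
 U(t+\iota x-\iota y)=\psi_t(x-y)\qquad(t\in V,\ x\in A,\ y\in Q).
\end{equation}
The function $R_j^\zeta U$ vanishes off $V+\iota C'$. By \eqref{eq:input} and \eqref{eq:local}, $\vert R_j^\zeta U(t+\iota x)\vert\leq g_j(x)$ on $V\times A$. So \eqref{eq:tower} gives $\mu_{R_j^\zeta U}\leq c\,\mu_{g_j}$, and \eqref{eq:borel} becomes
\begin{equation}\label{eq:upper2}
 \norm{S(U)(\cdot,\zeta)}_X\leq c^{1/p}\norm{\mul}_\sigma\prod_j\norm{g_j}_{X_j}\quad\text{for a.e. }\zeta.
\end{equation}

For $(t,x)\in V\times A$, the functions $k(y)\prod_jU(t+\iota x-\iota y_j)$ and $k(y)\prod_j\psi_t(x-y_j)$ agree on $Q^n$, and the second vanishes off $Q^n$. Their distance in $L^2(\Gamma^n)$ is thus at most $\abs{O}^{-n}\delta$. By Plancherel's theorem and \eqref{eq:output}, for $\omega$-a.e. $(t,x)$,
\[
 \int_Z\Big(\abs{B_\mul(f)(x)}-\eps-\abs{S(U)(t+\iota x,\zeta)}\Big)_+^2\dd\zeta\leq\abs{O}^{-2n}\delta^2.
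\]
Hence there is a $\zeta\in Z$ that satisfies \eqref{eq:upper2} and for which the integral of the same square with respect to $\omega$ is at most $\abs A\abs{Z}^{-1}\abs{O}^{-2n}\delta^2$. For this $\zeta$, \eqref{eq:tower} and Chebyshev's inequality yield
\[
 c^{-1}\mu_{S(U)(\cdot,\zeta)}(\lambda)\geq\big|\{x\in A:\abs{B_\mul(f)(x)}>\lambda+2\eps\}\big|-\frac{\abs A\,\delta^2}{\eps^2\abs{Z}\abs{O}^{2n}}.
\]
Enlarge $Q$ so that $\delta\to0$. By ($L_1$), ($L_2$) and \eqref{eq:upper2},
\[
 \big\Vert(\abs{B_\mul(f)}-2\eps)_+\chi_A\big\Vert_X\leq\norm{\mul}_\sigma\prod_j\norm{g_j}_{X_j}.
\]
Letting $\eps\to0$ and then enlarging $C$, we obtain \eqref{eq:bound} with constant $\norm{\mul}_\sigma$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:main}

Take $K=bG$. Then $\pi$ is a homomorphism $\widehat K\to\wGa$, and the identity is a homomorphism $\mathrm{id}:\widehat K\to\wG$. Let $\tr$ be a trace of $\mul$, with exceptional set $N$, and let $E\subset\wG$ be finite. By Theorem \ref{thm:sampling}(1), there is a null set $N_E\subset\wGa^n$ such that
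\begin{equation}\label{eq:good}
 \norm{\mul(\zeta+\pi\,\cdot)}_{K,E}\leq\norm{\mul}_\Gamma\qquad(\zeta\notin N_E).
\end{equation}
For a.e. $\eta\in\wG^n$ the finite set $\eta+E^n$ misses $N$. For such $\eta$ and any $\eps>0$, Definition \ref{def:trace} provides $\zeta$ with $\zeta+\pi\eta\notin N_E$ and
\[
 \abs{\mul(\zeta+\pi\eta+\pi\xi)-\tr(\eta+\xi)}<\eps\qquad(\xi\in E^n).
\]
By \eqref{eq:good} and lower semicontinuity, $\norm{\tr(\eta+\cdot)}_{K,E}\leq\norm{\mul}_\Gamma$. Thus $\norm{\tr}_{\mathrm{id}}\leq\norm{\mul}_\Gamma$. Theorem \ref{thm:sampling}(2), applied on $G$, gives $\norm{\tr}_G\leq\norm{\mul}_\Gamma$.

For (1), it suffices to see that $\mul\circ\pi$ is a trace. In the continuous case the set in Definition \ref{def:trace} contains a neighbourhood of $0$. In the other case its measure for the density $\Phi_l$ tends to $1$.

For (2) we use the theorem of A. and C. Ionescu Tulcea \cite{IT}. On any locally compact group there is a unital $*$-homomorphism $h\mapsto h^\sharp$, from $L^\infty$ into the algebra of bounded measurable functions, such that $h^\sharp=h$ a.e. and which commutes with left translations. Such a map preserves positivity. We fix one on $\wGa^n$. Given a finite $S\subset\wG^n$, let
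\[
 h(\zeta)=\sum_{\xi\in S}\big|\mul(\zeta+\pi\xi)-\mul^\sharp(\pi\xi)\big|^2.
\]
Then $h^\sharp(0)=0$, so for no $\eps>0$ can we have $h\geq\eps^2$ a.e. Hence $\mul^\sharp\circ\pi$ is a trace whenever it is measurable.

It remains to prove the inequality $\norm{\mul}_\Gamma\leq\norm{\mul\circ\pi}_G$ in (3). As $\mathrm{id}$ is injective, Theorem \ref{thm:sampling}(1) on $G$ shows that the set
\[
 \big\{\zeta\in\wGa^n:\norm{\mul(\zeta+\pi\,\cdot)}_{K,E}\leq\norm{\mul\circ\pi}_G\big\}
\]
contains $\pi\eta$ for a.e. $\eta$. So it is dense. It is also closed, because $\mul$ is continuous. Therefore $\norm{\mul}_\pi\leq\norm{\mul\circ\pi}_G$, and we apply Theorem \ref{thm:sampling}(2) on $\Gamma$.\qed

\section{Proof of Theorem \ref{thm:normalized}}\label{sect:normalized}

\subsection{The upper bound}
As in the Marcinkiewicz--Zygmund argument of \cite{RL}, we use random modulations. The gain comes from taking the same complex Gaussian in every entry, and replacing Khintchine's inequality by subharmonicity.

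\begin{lem}\label{lem:gauss}
Let $X_j=L^{p_j}$ with $p_j<\infty$, and $X=L^p$. Let $a_1,\dots,a_n$ be positive integers with sum $a$, let $\nu$ be a probability measure on $\wGa$, and put $\Phi=\nu^{*a_1}\otimes\dots\otimes\nu^{*a_n}$. Then
\[
 \norm{\Phi*\mul}_\Gamma\leq\gamma(ap)^{-1/p}\prod_j\gamma(a_jp_j)^{1/p_j}\,\norm{\mul}_\Gamma.
\]
\end{lem}

\begin{proof}
Fix $f\in\Ac(\Gamma)^n$. The functions $\zeta\mapsto B_{\mul(\cdot-\zeta)}(f)(x)$, for $x$ in a compact set, are uniformly bounded and uniformly equicontinuous. By approximation and Fatou's lemma we may thus assume that $\nu=\sum_{i=1}^N\theta_i\delta_{\zeta_i}$.

Let $e_x=(\sqrt{\theta_i}\esc{\zeta_i,x})_i$, a unit vector of $\mathbb C^N$. For $w\in\mathbb C^N$ let $W(x)=(w,e_x)$ be the Hermitian product, and
\[
 Q_x(w)=B_\mul(f_1W^{a_1},\dots,f_nW^{a_n})(x).
\]
This is a holomorphic polynomial in $w$, homogeneous of degree $a$. If $w=e_x$, then $W(y)=\int\esc{\zeta,x-y}\dd\nu(\zeta)$, so that $Q_x(e_x)=B_{\Phi*\mul}(f)(x)$.

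Now let $w$ be a standard complex Gaussian vector, so that $\E\abs{W(x)}^s=\gamma(s)$. Write $w=W(x)e_x+w'$. The vector $w'$ is independent of $W(x)$, and its law is invariant under multiplication by unimodular scalars. Since $z\mapsto\abs{Q_x(W(x)e_x+zw')}^p$ is subharmonic,
\[
 \E\abs{Q_x(w)}^p\geq\E\abs{Q_x(W(x)e_x)}^p=\gamma(ap)\abs{B_{\Phi*\mul}(f)(x)}^p.
\]
On the other hand, \eqref{eq:bound} and H\"older's inequality give
\[
 \E\int_\Gamma\abs{Q_x(w)}^p\dd x\leq\norm{\mul}_\Gamma^p\prod_j\gamma(a_jp_j)^{p/p_j}\norm{f_j}_{p_j}^p.\qedhere
\]
\end{proof}

To prove part (1), take all $a_j=1$. The symbols $\Phi_l*\mul$ are continuous, so Theorem \ref{thm:main} and the lemma give $\norm{(\Phi_l*\mul)\circ\pi}_G\leq\kappa\norm{\mul}_\Gamma$. Then let $l\to\infty$.

\subsection{Failure of the constant one for weak type}
We start with a finite model. Consider the points $(x,z)$ with $x\in\Z_2$ and $z^4=1$, with counting measure in $x$ and the mean in $z$. Let $\mathcal F$ be the space of functions $f=f_+(x)+zf_-(x)$, and let $Jf=f_+-zf_-$. For $\delta>0$ and $f,g\in\mathcal F$ put
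\[
 u=(f+\delta Jf)g,\qquad v=(f-\delta Jf)g,\qquad D(x,z)=\tfrac12\big(u(x,z)+iv(x+1,z)\big).
\]

\begin{lem}\label{lem:finite}
There are $\delta>0$ and $\kappa_0<1$ such that, for all $f,g\in\mathcal F$ and $\lambda>0$,
\[
 I:=\int\min\big(\lambda,\abs{D}^2/\lambda\big)\leq\kappa_0\norm{f}_2\norm{g}_2.
\]
\end{lem}

\begin{proof}
Normalize $\norm f_2=\norm g_2=1$. The supremum of $I$ is attained, since $I\to0$ uniformly as $\lambda\to0$ or $\infty$. Suppose that it is at least $1$ along a sequence $\delta\to0$. We may assume that the maximisers $(f,g,\lambda)$ converge to some $(f^0,g^0,\lambda^0)$. The Cauchy--Schwarz inequality and the parallelogram law give
\begin{equation}\label{eq:chain}
 1\leq I\leq\norm{D}_1\leq\tfrac12(\norm u_1+\norm v_1)\leq\sqrt{1+\delta^2}.
\end{equation}

In the limit these are all equalities. The last one gives $\vert f^0\vert=\vert g^0\vert$. Two non-zero numbers cannot satisfy $\abs{a+ib}=\abs{b+ia}=\abs a+\abs b$, so the third one gives $f^0(0,z)f^0(1,z)=0$. A non-zero function $a+bz$ has at most one zero. After a translation we thus have $f^0(1,\cdot)=g^0(1,\cdot)=0$. The second equality now says that $\frac12\vert f^0(0,z)\vert^2$ takes only the values $0$ and $\lambda^0$. It is therefore constant on three of the four points, which forces $f^0_+=0$ or $f^0_-=0$. Hence $Jf^0=\pm f^0$ and $\vert f^0(0,z)\vert=\vert g^0(0,z)\vert=1$, and both $\abs D$ and $\lambda$ tend to $1/2$.

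For $r$ and $\lambda$ near $1/2$ we have $r-\min(\lambda,r^2/\lambda)\geq\frac12\abs{r-\lambda}$. So \eqref{eq:chain} implies that $\abs D=\lambda+O(\delta^2)$ at every point. Let $\tau=\norm{f(1,\cdot)}_2\norm{g(1,\cdot)}_2$, which tends to $0$, and write $u_x=u(x,z)$, $v_x=v(x,z)$. Then
\begin{gather*}
 u_1,v_1=O(\tau),\qquad u_1-v_1=O(\delta\tau),\\
 u_0-v_0=O(\delta),\qquad \abs{u_0}-\abs{v_0}=\pm2\delta+o(\delta).
\end{gather*}
Comparing $2\abs{D(0,z)}=\abs{u_0+iv_1}$ with $2\abs{D(1,z)}=\abs{v_0-iu_1}$, we get $\delta=O(\tau)$. In the sum of these two moduli the first order terms cancel up to $O(\delta\tau)$. The sum is thus $\abs{u_0}+\abs{v_0}+O(\tau^2)$. Taking the mean in $z$,
\[
 1\leq\norm D_1\leq\sqrt{1+\delta^2}\,\norm{f(0,\cdot)}_2\norm{g(0,\cdot)}_2+O(\tau^2)\leq1-\tau+O(\tau^2).
\]
This is impossible, because $0<\tau\to0$.
\end{proof}

We now prove part (2). Let $\Gamma=\Z_2\times H$, where $H=\bigoplus_{l\geq1}(\Z_3\times\Z_4)$ is discrete. Let $\alpha$ and $z$ be faithful characters of $\Z_3$ and $\Z_4$. Let $E_l^+$, respectively $E_l^-$, be the set of $\theta\in\widehat H$ whose first $l-1$ coordinates are trivial and whose $l$-th coordinate is $\alpha$, respectively $\alpha z$. Put $E_l=E_l^+\cup E_l^-$. With $\delta$ as in Lemma \ref{lem:finite}, define
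\[
 \mul(\xi,\theta;\eta,\theta')=
 \begin{cases}
 \frac12(1\pm\delta)+\frac i2(1\mp\delta)(-1)^{\xi+\eta}&\text{if }\theta\in E_l^\pm,\ \theta'\in E_l\text{ for some }l,\\[2pt]
 \frac12+\frac i2(-1)^{\xi+\eta}&\text{if }\theta=\theta'=0,\\[2pt]
 0&\text{otherwise}.
 \end{cases}
\]
This function is locally constant off $\{\theta=\theta'=0\}$. It is normalized with respect to $\nu_l\otimes\nu_l$, where $\nu_l$ is the uniform density on $\{0\}\times(-E_l)$. Note that $\nu_l$ has finitely supported Fourier transform, as required in \cite{RL}.

Take $G=\Z_2$ and $\pi\xi=(\xi,0)$. For $f=g=\chi_{\{0\}}$, the function $B_{\mul\circ\pi}(f,g)$ has modulus $1/2$ at both points. So $\norm{\mul\circ\pi}_G\geq1$.

On $\Gamma$, let $\Pi_l$ be the Fourier projection onto $\widehat{\Z_2}\times E_l$. Then $B_\mul(f,g)=\sum_lD_l$, where $D_l$ is the function $D$ built from $\Pi_lf$ and $\Pi_lg$ on each coset of $\Z_2\times\Z_4^{(l)}$; the superscript indicates the $l$-th summand. The function $D_l$ is invariant under the first $l-1$ summands of $H$, and it transforms under $\Z_3^{(l)}$ by the non-trivial character $\alpha^2$. The same holds for $D_l\chi_{\{\abs{D_l}\leq\lambda\}}$, so these truncations are pairwise orthogonal. By the inequalities of Chebyshev and Cauchy--Schwarz and Lemma \ref{lem:finite},
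\begin{align*}
 \lambda\,\big|\{\abs{B_\mul(f,g)}>\lambda\}\big|&\leq\sum_l\int_\Gamma\min\big(\lambda,\abs{D_l}^2/\lambda\big)\\
 &\leq\kappa_0\sum_l\norm{\Pi_lf}_2\norm{\Pi_lg}_2\leq\kappa_0\norm f_2\norm g_2.
\end{align*}
Hence $\norm{\mul}_\Gamma\leq\kappa_0<1$.

\subsection{General approximate identities}
For part (3) we use kernels with flat Fourier transform (compare \cite{CF}) and a splitting in the manner of C. Fefferman \cite{Fe}. Let $G=\Z_2^N$ with counting measure, and $G_r=\Z_2^r\times\{0\}$. Let $s(x)=i^{x_1+\dots+x_N}$, where each $x_r$ is $0$ or $1$. For $y\in G$ put
\[
 k_{y,r}=2^{-r}s\chi_{y+G_r},\qquad k_y=\sum_{r=1}^Nk_{y,r}.
\]
Then $\vert\widehat{k_{y,r}}\vert=2^{-r/2}$, and the mean of $k_y$ over $y$ is $\bar k=N2^{-N}s$. We claim that
\begin{equation}\label{eq:weak}
 \sum_{x\in G}\min\big(1,\abs{k_y*h(x)}^2/\lambda^2\big)\leq4\sqrt N\norm h_1/\lambda.
\end{equation}
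Let $\theta=\lambda/\sqrt N$ and $h_r=h\chi_{\{\abs h\leq2^r\theta\}}$. We have $k_y*h=\sum_rk_{y,r}*h_r$ off a set with at most $\sum_r2^r\abs{\{\abs h>2^r\theta\}}\leq2\norm h_1/\theta$ points. Moreover
\[
 \Big\Vert\sum_rk_{y,r}*h_r\Big\Vert_2^2\leq N\sum_r2^{-r}\norm{h_r}_2^2\leq2N\theta\norm h_1.
\]
These two estimates give \eqref{eq:weak}.

Let $\Gamma=G\times\R$ and $\pi\xi=(\xi,0)$. Take $\psi\in\mathcal C_c^\infty(1,2)$ equal to $1$ on an interval $I$, and let $y(l)$ run periodically through $G$. Define
\[
 \mul(\xi,t;\eta,t')=\sum_{l\geq1}\psi(2^lt)\psi(2^lt')\,\widehat{k_{y(l)}}(\xi+\eta)\qquad\text{if }(t,t')\neq(0,0),
\]
and $\mul(\xi,0;\eta,0)=\widehat{\bar k}(\xi+\eta)$. This symbol is continuous off $\{t=t'=0\}$. It is normalized with respect to the means, over $2^N$ consecutive values of $l$, of the uniform densities on $(\{0\}\times(-2^{-l}I))^2$. Since $B_{\mul\circ\pi}(f,g)=\bar k*(fg)$, testing on $f=g=\chi_{\{0\}}$ gives
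\begin{equation}\label{eq:lower}
 \norm{\mul\circ\pi}_G\geq N2^{N(1/p-1)}
\end{equation}
for both choices of $X$.

Let $\Delta_l$ be the multiplier $\psi(2^lt)$ in the real variable, and $\mathcal Sf=(\sum_l\abs{\Delta_lf}^2)^{1/2}$. Then $B_\mul(f,g)=\sum_lH_l$, where $H_l=k_{y(l)}*(\Delta_lf\,\Delta_lg)$ and the convolution is taken in $G$. Fix the real variable. By \eqref{eq:weak}, the function $H=(\sum_l\abs{H_l}^2)^{1/2}$ satisfies
\[
 \norm{H}_{\ell^{1,\infty}(G)}\leq4\sqrt N\sum_l\norm{\Delta_lf\,\Delta_lg}_{\ell^1(G)}\leq4\sqrt N\norm{\mathcal Sf}_{\ell^{p_1}(G)}\norm{\mathcal Sg}_{\ell^{p_2}(G)},
\]
because $1/p_1+1/p_2>1$. Also $\norm H_{\ell^p(G)}\leq C_p2^{N(1/p-1)}\norm H_{\ell^{1,\infty}(G)}$.

We now use two Littlewood--Paley inequalities on $\R$ \cite[1.6.3 and 5.2.4]{Tr}. First, $\norm{\mathcal Sf}_r\leq C_r\norm f_r$ for $1<r<\infty$. Second, $\norm{\sum_lH_l}_p\leq C_p\Vert(\sum_l\abs{H_l}^2)^{1/2}\Vert_p$ for $0<p<\infty$ and finitely many Schwartz functions $H_l$ with spectrum in $[2^{1-l},2^{2-l}]$. Together with H\"older's inequality and Fatou's lemma, they give
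\[
 \norm{\mul}_\Gamma\leq C\sqrt N\,2^{N(1/p-1)},
\]
where $C$ does not depend on $N$. Comparing with \eqref{eq:lower} finishes the proof.\qed

\section{Applications and consequences}\label{sect:applications}

\subsection{Theorems of de Leeuw type}
Apply Theorem \ref{thm:main} to the inclusion of a closed subgroup of $\wGa$, or to a quotient map. For continuous symbols of strong or weak type, restriction does not increase the norm and periodisation preserves it. In particular $\mathfrak c$ can be replaced by $1$ throughout \cite[Section 5.1.1]{RL}. The next two results need no continuity of the symbol.

\begin{cor}
For all indices satisfying \eqref{eq:holder}, and every $\mul\in L^\infty(\wG^n)$, we have $\norm{\mul^\sharp}_{bG}=\norm{\mul}_G$.
\end{cor}

\begin{proof}
Theorem \ref{thm:main}(2) gives $\norm{\mul^\sharp}_{bG}\leq\norm{\mul}_G$. Conversely, all translates of $\mul^\sharp$ have the same norm on $bG$. So Theorem \ref{thm:sampling}(2) gives $\norm{\mul}_G\leq\norm{\mul^\sharp}_{\mathrm{id}}\leq\norm{\mul^\sharp}_{bG}$.
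\end{proof}

\begin{cor}
Under the assumptions of Theorem \ref{thm:main}, let $G$ and $\Gamma$ be second countable, $\pi$ continuous and $\mul$ Borel. Then
\[
 \esssup_{\zeta\in\wGa^n}\norm{\mul(\zeta+\pi\,\cdot)}_G\leq\norm{\mul}_\Gamma,
\]
with equality if $\pi$ has dense range.
\end{cor}

\begin{proof}
Let $\widehat K$ be a countable dense subgroup of $\wG$, made discrete, and let $\sigma$ be the restriction of $\pi$ to it. Put $\beta(\zeta)=\norm{\mul_\zeta}_K$. There are only countably many finite sets $E$, so $\norm{\mul}_\sigma=\esssup\beta$. Theorem \ref{thm:sampling}, applied on $G$ to the inclusion of $\widehat K$, gives $\norm{\mul(\zeta+\pi\,\cdot)}_G=\esssup_\xi\beta(\zeta+\pi\xi)$. By Fubini's theorem, the left-hand side of the statement equals $\norm{\mul}_\sigma$. Now apply Theorem \ref{thm:sampling} on $\Gamma$.
\end{proof}

\subsection{The bilinear Hilbert transform on groups with ordered dual}
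Suppose that $\wG$ has a translation invariant total order with measurable positive cone $P$, and let $\sign_P$ be its sign function, with $\sign_P(0)=0$. The operator with symbol $\sign_P(\eta-\xi)$ was introduced in \cite[Section 5.1.2]{RL}, following N. Asmar and E. Hewitt \cite{AH}. We show that its norm never exceeds the Euclidean one, which is finite for $p_1,p_2>1$ and $p>2/3$ by \cite{LT}.

\begin{cor}
Let $n=2$, $X_j=L^{p_j}$ with $p_j<\infty$, and $X=L^p$. Then
\[
 \norm{\sign_P(\eta-\xi)}_G\leq\norm{\sign(\eta-\xi)}_\R.
\]
\end{cor}

\begin{proof}
Write $\mul=\sign(\eta-\xi)$. If $\{\nu_l\}$ is an even approximate identity on $\R$, then $(\nu_l^{*a_1}\otimes\nu_l^{*a_2})*\mul\to\mul$ everywhere. Take $a_j=\lceil N/p_j\rceil$. The logarithm of the constant in Lemma \ref{lem:gauss} is
\[
 \frac1p\Big(\sum_j\frac p{p_j}\log\gamma(a_jp_j)-\log\gamma\Big(\sum_j\frac p{p_j}a_jp_j\Big)\Big).
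\]
It tends to $0$ as $N\to\infty$, because $a_jp_j=N+O(1)$ and $(\log\gamma)''(s)=O(1/s)$. By Theorem \ref{thm:main} it follows that $\norm{\mul\circ\pi}_{bG}\leq\norm{\mul}_\R$ for every homomorphism $\pi:\wG\to\R$, continuous or not.

For each finite $S\subset\wG$ there is such a $\pi$ with $\sign\circ\,\pi=\sign_P$ on $S$. Indeed, $S$ generates a group $\Z^r$. The convex hull in $\R^r$ of the positive elements of $S\cup(-S)$ misses the origin, since no rational convex combination of them vanishes. A separating functional extends to $\wG$, because $\R$ is divisible. Taking $S=\zeta_2-\zeta_1+E-E$ for each $\zeta$ and each finite $E$, we get $\norm{\sign_P(\eta-\xi)}_{\mathrm{id}}\leq\norm{\mul}_\R$. Theorem \ref{thm:sampling}(2) completes the proof.
\end{proof}

\end{document}
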